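\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{caption}
\usepackage{tikz}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{An Euler Trail Dichotomy for Approximate Envy-Freeness in Graphical Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In graphical cake cutting, a divisible resource shaped like a graph is split among agents so that each of them receives a connected piece.
We characterize the graphs on which this can always be done with little envy.
If a graph has at most two vertices of odd degree, an envy-free allocation always exists.
On every other graph, however well connected, no multiplicative envy factor below $\sqrt{2}$ can be guaranteed, and no factor below $2$ once there are at least six odd vertices.
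If the resource is a chore, no finite factor can be guaranteed on any of these graphs.
We also determine exactly how much connectivity must be given up.
On a graph with $2j\ge 4$ odd vertices, $j-1$ extra pieces always suffice for exact envy-freeness, whereas $j-2$ do not suffice for any factor below $\sqrt2$ for a cake, or for any finite factor for a chore.
The gap is caused by disagreement among the agents: with identical valuations and a fixed number of odd vertices, the achievable factor tends to $1$ as the edge connectivity grows.
\end{abstract}

\section{Introduction}

A cake is the standard metaphor for a divisible resource whose parts are valued differently by different agents.
When the cake is an interval, it can always be cut into connected pieces, one per agent, so that nobody prefers another agent's piece to her own \citep{Stromquist80,Su99}.
Such an allocation is called \emph{envy-free}.
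This holds for any number of agents and any valuations, and it remains true when the resource is a \emph{chore}, of which everybody wants as little as possible \citep{Su99}.

Road, rail, and cable networks are not intervals.
To model them, \citet{BeiSu21} proposed \emph{graphical cake cutting}, where the resource consists of the edges of a connected graph and the pieces of different agents may meet at vertices.
Envy-freeness then fails already for two agents on a star with three edges.
\citet{YuenSu24} therefore looked for allocations in which envy is bounded.
They obtained a multiplicative factor of $3+\epsilon$ on stars and, for identical valuations, a factor of $2+\epsilon$ on all graphs; stars show that no factor below $2$ is possible in general.
They also noted that guarantees for the interval carry over to any graph if we rearrange its edges into a path and let agents receive several pieces, and they asked whether another approach can do better.

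These guarantees are calibrated against stars, in which every edge is a dead end.
Most real networks have many cycles, and there is reason to hope that cycles help.
For two agents, every graph without a bridge admits an envy-free allocation \citep{BeiSu21}.
For identical valuations, we will see that high edge connectivity can push the envy factor arbitrarily close to $1$, no matter how many agents there are.
One might thus expect substantial envy to be confined to poorly connected networks, or to disappear once a few agents accept a second piece.

We show that both expectations are wrong, and that the deciding property is parity.
Consider the complete graph on $101$ vertices.
It always admits an envy-free allocation, and it still does after we delete one edge.
If we delete two disjoint edges, an envy factor below $\sqrt2$ can no longer be guaranteed.
If we delete three, no factor below $2$ can be guaranteed, just as on a star.

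\subsection{Our Results}

We use the model of \citet{YuenSu24}: valuations are additive, the whole graph must be allocated, and vertices can be shared.
An allocation is \emph{$\alpha$-EF} if no agent envies another by a factor of more than $\alpha$.
The \emph{envy factor} $\rho(G)$ of a graph $G$ is the infimum of all $\alpha$ such that every instance on $G$ has a connected $\alpha$-EF allocation.
We measure departures from connectivity by the number of \emph{extra pieces}, that is, the pieces that agents receive beyond their first.
A vertex is \emph{odd} if its degree is odd.

A connected graph with at most two odd vertices has an Euler trail, so it can be divided like an interval.
More generally, a connected graph with $2j\ge2$ odd vertices splits into $j$ trails, which gives an envy-free allocation with at most $j-1$ extra pieces (Proposition~\ref{prop:trails}).
Our main finding is that this simple method is optimal on \emph{every} graph, even if a constant factor of envy is tolerated.

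In Section~\ref{sec:nonidentical}, we consider cakes.
We first show that $\rho(G)\ge2$ for every graph with at least six odd vertices.
The instances are small: $29$ agents suffice on any cubic graph with at least six vertices.
Moreover, at least $\lfloor j/3\rfloor$ extra pieces are needed to reach any factor below~$2$.
We then show that on every graph with $2j\ge4$ odd vertices, all $j-1$ extra pieces are needed to reach any factor below $\sqrt2$.
Hence $\rho(G)=1$ if $G$ has an Euler trail, and $\rho(G)\ge\sqrt2$ otherwise.
This also answers the question of \citet{YuenSu24} for the total number of pieces: for factors below $\sqrt2$, no approach improves on converting the graph into a path.

\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
\textbf{Number of odd vertices} & $0$ or $2$ & $4$ & $2j\ge6$\\ \hline
\rule{0cm}{3ex}Envy factor, cake & $1$ & $\ge\sqrt2$ (Thm.~\ref{thm:sqrt2}) & $\ge2$ (Cor.~\ref{cor:two})\\
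\rule{0cm}{3ex}Envy factor, chore & $1$ & $\infty$ (Thm.~\ref{thm:chore}) & $\infty$ (Thm.~\ref{thm:chore})\\
\rule{0cm}{3ex}Extra pieces needed & $0$ & $1$ & $j-1$
\end{tabular}
\caption{Summary of results. Each entry holds for every connected graph with the given number of odd vertices. The last row is exact for every target factor $\alpha\in[1,\sqrt2)$ in the case of a cake, and for every $\alpha\ge1$ in the case of a chore.}
\label{tab:summary}
\end{table}

In Section~\ref{sec:identical}, we show that these bounds cannot be proved with identical valuations.
If the agents agree and the graph is $\lambda$-edge-connected with $2j$ odd vertices, where $\lambda$ is large compared to $j$, then a factor of $1+O(\sqrt{j/\lambda})$ is achievable.

In Section~\ref{sec:chores}, we turn to chores, for which we obtain a complete classification.
With $j-1$ extra pieces envy can be eliminated, and with fewer it cannot be bounded by any factor.

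Table~\ref{tab:summary} collects our results.
For cakes, they fall short of determining $\rho(G)$ when $G$ has no Euler trail, since we prove no new upper bound for connected allocations with non-identical valuations.

\subsection{Further Related Work}

The closest earlier result is due to \citet{IgarashiZw24}, who worked in the model where vertices \emph{cannot} be shared.
They proved that only six topological types of graph guarantee exact envy-freeness for every number of agents.
Their argument deletes a few points so as to leave many components, and it relies on each deleted point serving a single agent.
With shared vertices this argument is unavailable, and the answer is different: every graph with an Euler trail qualifies.

\citet{BeiSu21} classified all graphs for two agents, for whom a proportional (equivalently, envy-free) allocation is guaranteed exactly when the graph can be made bridgeless by adding one edge.
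In their analysis of stars, they used the fact that at most half as many agents as there are edges can pass through the center.
Our Lemma~\ref{lem:transit} extends that count to arbitrary graphs.
We also use auxiliary agents who value only a short interval, a common device in hardness proofs for cake cutting \citep[see, e.g.,][]{GoldbergHoSu20}.

Other work on graphical cakes concerns the complexity of deciding whether an envy-free allocation exists \citep{DeligkasEiGa22}, maximin share guarantees \citep{ElkindSeSu21,BeiHuSu26}, and the number of pieces needed for consensus division between two agents \citep{HankePi23}.
For indivisible items placed on the vertices of a graph, Hamiltonian paths play a role similar to that of Euler trails here; see \citet{BiloCaFl22} and \citet{BousquetCoTo26}.

\section{Preliminaries}
\label{sec:prelim}

Let $G=(V,E)$ be a connected graph with $m\ge1$ edges.
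Parallel edges are allowed, and a loop is represented by subdividing it.
Each edge is a copy of $[0,1]$, and its points other than the two endpoints are \emph{interior}.
An \emph{interval} is a closed subinterval of an edge with positive length.
A \emph{piece} is a nonempty connected union of finitely many intervals.
Any two points of a piece are joined by a simple path within it.

There are $n$ agents.
An \emph{allocation} consists of finitely many pieces that cover $G$, any two of which have only finitely many common points, together with an assignment of each piece to an agent.
The union $A_i$ of the pieces of agent $i$ is her \emph{bundle}.
If agent $i$ receives $p_i$ pieces, the allocation has $\sum_i\max\{p_i-1,0\}$ \emph{extra pieces}, and it is \emph{connected} if this number is $0$.
In an allocation with at most $s$ extra pieces, at most $s$ agents have more than one piece, and any $r$ agents together have at most $r+s$ pieces.

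Each agent $i$ has a finite non-atomic measure $\mu_i$ on $G$ with $\mu_i(G)>0$.
It represents value in a \emph{cake instance} and cost in a \emph{chore instance}.
For $\alpha\ge1$, an allocation is
\begin{itemize}
\item \emph{$\alpha$-EF} in a cake instance if $\mu_i(A_{i'})\le\alpha\,\mu_i(A_i)$ for all agents $i,i'$,
\item \emph{$\alpha$-EF} in a chore instance if $\mu_i(A_i)\le\alpha\,\mu_i(A_{i'})$ for all agents $i,i'$, and
\item \emph{envy-free} if it is $1$-EF.
\end{itemize}
These conditions are unaffected by scaling $\mu_i$, so we do not normalize.
In our constructions, the value or cost given to an interval is spread uniformly over it, and everything not mentioned is worth $0$.
Note that in an $\alpha$-EF allocation of a cake, every agent has positive value for her own bundle, because she has positive value for some bundle.

We begin with the upper bound against which our results are measured.

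\begin{prop}
\label{prop:trails}
If $G$ has $2j$ odd vertices, then every cake instance and every chore instance on $G$ has an envy-free allocation with at most $\max\{j-1,0\}$ extra pieces.
\end{prop}

\begin{proof}
The edges of $G$ can be partitioned into $t=\max\{j,1\}$ trails \citep{West01}.
Lay these trails end to end to form a single interval.
This interval has an envy-free allocation in which every agent receives one subinterval or nothing; see \citet{Stromquist80} for cakes and \citet{Su99} for chores.
Split the subintervals at the $t-1$ points where one trail ends and the next begins.
Each resulting part is connected in $G$, and each split creates at most one extra piece.
\end{proof}

All of our lower bounds use the following count.
Let $\mathcal X$ be a partition of $V$ into \emph{parts}.
An edge is \emph{crossing} if its endpoints lie in different parts.
Write $d(X)$ for the number of crossing edges with an endpoint in the part $X$, and call $X$ \emph{odd} if $d(X)$ is odd.
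A \emph{transit piece} is a piece that contains interior points of two different crossing edges.

\begin{lem}
\label{lem:transit}
Suppose that $\mathcal X$ has $k$ crossing edges and $2j$ odd parts.
\begin{itemize}
\item[(a)] Every allocation has at most $k-j$ transit pieces.
\item[(b)] If a non-transit piece contains two interior points of a crossing edge, then it contains the interval between them.
\end{itemize}
\end{lem}

\begin{proof}
(a) Given a transit piece, take a simple path within it from an interior point of a crossing edge $e$ to an interior point of another crossing edge.
The path leaves $e$ through an endpoint, which lies in some part $X$.
The next crossing edge $f$ that it enters is also entered through an endpoint in $X$.
We have $f\ne e$, since the path is simple and $e$ has only one endpoint in $X$.
So the piece contains an interval at the $X$-end of $e$ and an interval at the $X$-end of $f$.
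Only one piece can contain an interval at a given end of a given edge.
Hence the number of transit pieces is at most
\[
\sum_{X\in\mathcal X}\left\lfloor\frac{d(X)}2\right\rfloor=\frac{2k-2j}{2}=k-j.
\]

(b) Otherwise, a simple path between the two points within the piece leaves the edge through one endpoint and returns through the other.
These endpoints lie in different parts, so the path traverses another crossing edge, a contradiction.
\end{proof}

When no partition is specified, we use the partition into single vertices.
In that case $k=m$, the odd parts are the odd vertices, and a non-transit piece is just an interval.

\section{Non-Identical Valuations}
\label{sec:nonidentical}

In this section, we prove our two lower bounds for cakes.
On a star, an agent who does not pass through the center is trapped in a dead end.
To imitate this on an arbitrary graph, we place in the middle of an edge a \emph{guard}, an agent who values only that spot and therefore stops everybody else from passing.
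The difficulty is that a guard also takes cake: if she could absorb most of her edge, she would remove the imbalance that we are trying to create.
We limit her by adding agents who would envy her, and we must then make sure that these agents cannot escape their envy by taking more themselves.

\subsection{Six or More Odd Vertices}

Fix a partition $\mathcal X$ with $k$ crossing edges and $2j\ge6$ odd parts, and an integer $s$ with $0\le s<\lfloor j/3\rfloor$.
The case of connected allocations is $s=0$.
Divide each crossing edge into five intervals as in Figure~\ref{fig:edge}: two \emph{outer} intervals, two \emph{inner} intervals, and one \emph{central} interval.
The \emph{core} of the edge is the union of its inner and central intervals.
There are three kinds of agents.
\begin{itemize}
\item For each crossing edge, there is one \emph{guard}, who has value $1$ for its central interval.
\item There are $k-j+s+1$ \emph{outer agents}, who have value $1$ for every outer interval.
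\item There are $s+1$ \emph{inner agents}, who have value $1$ for every inner interval.
\end{itemize}
Each kind restrains the next.
The guards and Lemma~\ref{lem:transit} keep some outer agent poor.
Her envy keeps some inner agent poor, and the envy of that agent in turn prevents the guards from taking their whole cores.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\draw[thick] (0,0)--(10,0);
\fill (0,0) circle (2.5pt);
\fill (10,0) circle (2.5pt);
\foreach \x in {2,4,6,8} \draw (\x,-0.13)--(\x,0.13);
\node[above] at (1,0.05) {\small outer};
\node[above] at (3,0.05) {\small inner};
\node[above] at (5,0.05) {\small central};
\node[above] at (7,0.05) {\small inner};
\node[above] at (9,0.05) {\small outer};
\draw[|-|] (2,-0.45)--(8,-0.45) node[midway,below] {\small core};
\end{tikzpicture}
\caption{A crossing edge in the instance of Theorem~\ref{thm:two}. A piece that leads from the core to another edge contains an entire outer interval.}
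\label{fig:edge}
\end{figure}

\begin{thm}
\label{thm:two}
Let $\mathcal X$ be a partition of the vertices of $G$ with $k$ crossing edges and $2j\ge6$ odd parts, and let $0\le s<\lfloor j/3\rfloor$.
There is a cake instance on $G$ with $2k-j+2s+2$ agents in which no allocation with at most $s$ extra pieces is $\alpha$-EF for any $\alpha<2$.
\end{thm}

\begin{proof}
Consider the instance above, and suppose that an allocation with at most $s$ extra pieces is $\alpha$-EF for some $\alpha<2$.
Every guard receives positive value, so no outer or inner agent holds an entire central interval.
We proceed in three steps.
\begin{itemize}
\item \textbf{Step 1: No bundle contains two entire outer intervals.}\\
At most $s$ agents have more than one piece, and by Lemma~\ref{lem:transit}(a), at most $k-j$ agents have a transit piece.
Hence some outer agent has a single, non-transit piece.
This piece meets the interior of only one crossing edge.
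Since it does not contain the central interval of that edge, Lemma~\ref{lem:transit}(b) shows that it overlaps at most one outer interval in positive length.
The agent therefore has value at most $1$ for her own bundle, and so less than $2$ for every bundle.

\item \textbf{Step 2: No piece meets two different cores.}\\
A path from one core to another traverses an entire outer interval of each of the two edges.
By Step~1, no piece contains such a path.

\item \textbf{Step 3: No bundle contains two entire inner intervals.}\\
Some inner agent has a single piece, and by Step~2 this piece meets only one core.
Suppose that it meets both inner intervals of that core.
A simple path between them within the piece cannot traverse the central interval, so it leaves the edge through one endpoint and returns through the other.
It then contains both outer intervals of the edge, contradicting Step~1.
The agent therefore has value at most $1$ for her own bundle, and so less than $2$ for every bundle.
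\end{itemize}
By Step~3, no core is contained in a single piece, so every core meets at least two pieces.
By Step~2, the allocation thus has at least $2k$ pieces.
On the other hand, since $3s\le j-3$, the number of pieces is at most
\[
(2k-j+2s+2)+s\le2k-1,
\]
a contradiction.
\end{proof}

The freedom to choose $\mathcal X$ lets us keep the number of agents independent of the size of the graph.

\begin{cor}
\label{cor:two}
If $G$ has $2j\ge6$ odd vertices, then $\rho(G)\ge2$, and at least $\lfloor j/3\rfloor$ extra pieces are needed to guarantee any factor below $2$.
If five of the odd vertices have degree at most $\Delta$, then the bound $\rho(G)\ge2$ is witnessed by an instance with at most $10\Delta-1$ agents.
\end{cor}

\begin{proof}
For the first statement, apply Theorem~\ref{thm:two} to the partition into single vertices.
For the second, let each of the five vertices form its own part, and put all other vertices in a sixth part.
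The number of odd parts is even, so all six parts are odd.
There are $k\le5\Delta$ crossing edges, and with $s=0$ the instance has $2k-1$ agents.
\end{proof}

For example, $29$ agents suffice on every $a\times b$ grid with $a,b\ge2$ and $a+b\ge7$.
As another example, the complete graph $K_{2h}$ decomposes into $h$ Hamiltonian paths \citep{Alspach08}.
Splitting these paths at a fixed vertex turns $K_{2h}$ into a star, on which a $(3+\epsilon)$-EF connected allocation exists for every $\epsilon>0$ \citep{YuenSu24}.
Hence $2\le\rho(K_{2h})\le3$ for all $h\ge3$, while $\rho(K_{2h+1})=1$.

\subsection{Four or More Odd Vertices}

The previous construction does not reach graphs with four odd vertices, and it gives only a third of the extra pieces in Proposition~\ref{prop:trails}.
The reason is that it needs surplus agents to keep somebody of each kind poor, and these agents then help to cover the cake.
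We now control the agents' values by other means.
We place a large \emph{reservoir} on one edge, where a crowd of agents fixes the value of a typical bundle almost exactly.
This costs a factor of $\alpha$ in each of two directions, which is why the bound becomes $\sqrt2$.

Let $G$ have $2j\ge4$ odd vertices, and let $1\le\alpha<\sqrt2$.
Choose $\theta$ with $\alpha/2<\theta<1/\alpha$, and then an integer $K$ so large that
\begin{equation}
\label{eq:K}
\alpha\left(1+\frac{2m}K\right)<2\theta
\qquad\text{and}\qquad
\frac K{K+j}>\alpha\theta.
\end{equation}
Let $L=6m^2$, and fix an edge $e_0$.
Divide $e_0$ into $L$ intervals $R_1,\dots,R_L$, the reservoirs.
Divide every other edge into $2L+1$ intervals, and label them in order as
\[
L,\ \dots,\ 2,\ 1,\ \text{central},\ 1,\ 2,\ \dots,\ L.
\]
An interval with label $\ell$ is an \emph{$\ell$-segment}, so there are $2(m-1)$ segments for each $\ell$.
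Given any $n\ge m-1+LK$, we create $n$ agents as follows.
\begin{itemize}
\item For each edge $e\ne e_0$, there is one \emph{guard}, who has value $1$ for its central interval.
\item The other agents are split into \emph{types} $1,\dots,L$, where type $\ell$ has $K_\ell\ge K$ agents.
An agent of type $\ell$ has value $K_\ell$ for $R_\ell$ and value $\theta$ for every $\ell$-segment.
\end{itemize}

\begin{thm}
\label{thm:sqrt2}
Let $G$ have $2j\ge4$ odd vertices, and let $1\le\alpha<\sqrt2$.
For every sufficiently large $n$, there is a cake instance on $G$ with $n$ agents in which every $\alpha$-EF allocation has at least $j-1$ extra pieces.
\end{thm}

Suppose for contradiction that the instance above has an $\alpha$-EF allocation with $s\le j-2$ extra pieces, and fix this allocation for the next two lemmas.
The first says that one segment is too little for an agent, while two are too much for anybody.

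\begin{lem}
\label{lem:window}
The following statements hold for every type $\ell$.
\begin{itemize}
\item[(a)] No bundle contains two entire $\ell$-segments.
\item[(b)] Every agent of type $\ell$ has value more than $\theta$ for her own bundle.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $\theta<1$, the whole cake is worth at most $K_\ell+2m$ to type $\ell$.
So some agent of this type has value at most $1+2m/K$ for her own bundle.
By \eqref{eq:K}, she has value less than $2\theta$ for every bundle.

(b) We count the agents who hold a part of $R_\ell$ of positive length.
At most $K_\ell$ of them have type $\ell$, and at most $s$ have more than one piece.
Any other such agent has a single piece and no value for $R_\ell$.
As her piece has positive value to her, it is not contained in $R_\ell$, and so it contains an interval at one of the two ends of $R_\ell$.
There are at most two such pieces.
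Hence $R_\ell$ is covered by at most $K_\ell+s+2\le K_\ell+j$ bundles.
One of these bundles is worth at least
\[
\frac{K_\ell}{K_\ell+j}\ge\frac K{K+j}>\alpha\theta
\]
to type $\ell$.
Since the allocation is $\alpha$-EF, the claim follows.
\end{proof}

Call an agent \emph{active} if her bundle contains an interior point of an edge other than $e_0$.
Although $n$ is large, few agents can be active.

\begin{lem}
\label{lem:active}
There are at most $2m-3$ active agents.
\end{lem}

\begin{proof}
Consider an active agent who has a single piece and is not a guard, and let $\ell$ be her type.
Suppose that her piece is not a transit piece.
Then it is an interval of some edge $e\ne e_0$.
It does not contain the entire central interval of $e$, because the guard of $e$ receives positive value.
So it overlaps at most one $\ell$-segment in positive length and is worth at most $\theta$ to her, contradicting Lemma~\ref{lem:window}(b).

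Every active agent is therefore a guard, has more than one piece, or has a transit piece.
By Lemma~\ref{lem:transit}(a), there are at most
\[
(m-1)+s+(m-j)\le2m-3
\]
such agents.
\end{proof}

If the $2m-2$ segments of one type were indivisible, Lemmas~\ref{lem:window}(a) and~\ref{lem:active} would already contradict each other.
The purpose of having many types is that the segments of some type must remain uncut.

\begin{proof}[Proof of Theorem~\ref{thm:sqrt2}]
Since $s<j\le m$, the active agents have fewer than $3m$ pieces in total.
The intersection of a piece with an edge has at most two components, because each component contains an endpoint of the edge unless it is the whole piece.
The pieces of the active agents thus divide each edge $e\ne e_0$ into fewer than $6m$ intervals.
Over all such edges, there are fewer than $6m^2=L$ points at which two of these intervals meet.

Each of these points lies in the interior of at most one segment.
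Hence there is a type $\ell$ such that none of them lies in the interior of an $\ell$-segment.
Every $\ell$-segment is then contained in a single piece, whose owner is active.
By Lemma~\ref{lem:window}(a), these owners are all different.
This gives $2m-2$ active agents, contradicting Lemma~\ref{lem:active}.
\end{proof}

Combining the theorem with Proposition~\ref{prop:trails} yields the dichotomy.

\begin{cor}
\label{cor:dichotomy}
Let $G$ have $2j$ odd vertices, and let $1\le\alpha<\sqrt2$.
The smallest number $s$ such that every cake instance on $G$ has an $\alpha$-EF allocation with at most $s$ extra pieces is $\max\{j-1,0\}$.
In particular, $\rho(G)=1$ if $G$ has an Euler trail, and $\rho(G)\ge\sqrt2$ otherwise.
\end{cor}

\section{Identical Valuations}
\label{sec:identical}

The lower bounds on envy in earlier work use agents with a common valuation \citep{BeiSu21,IgarashiZw24,YuenSu24}.
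In this section, we show that such instances cannot yield the results of Section~\ref{sec:nonidentical}.
For identical valuations, high connectivity does help.

The idea is to pair up the odd vertices and to join each pair by many edge-disjoint paths.
If one of these paths has little value, we set it aside and later attach it to somebody's piece.
Otherwise, the paths together form a trail so valuable that it can be divided on its own with a small rounding error.

\begin{thm}
\label{thm:identical}
Let $\epsilon\in(0,1/2)$, and let $q\ge1/\epsilon^2$ be an odd integer.
If $G$ has $2j$ odd vertices and is $(2jq+2)$-edge-connected, then every cake instance on $G$ with identical valuations has a connected $\frac{1+3\epsilon}{1-2\epsilon}$-EF allocation.
\end{thm}

\begin{proof}
Scale the common valuation so that the cake has value $n$.
Every $2r$-edge-connected graph has $r$ edge-disjoint spanning trees \citep{NashWilliams61,Tutte61}, so $G$ has $jq+1$ of them.
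Group the odd vertices into $j$ pairs, and assign $q$ of the trees to each pair.

For each pair $\{a,b\}$, consider the $q$ paths from $a$ to $b$ in its trees.
If one of them has value at most $\epsilon$, remove one such path and call it \emph{light}.
Otherwise, remove all $q$ paths.
Traversed in alternating directions, they form a trail from $a$ to $b$ of value more than $q\epsilon\ge1/\epsilon$, which we call \emph{heavy}.
In both cases we have removed an odd number of paths from $a$ to $b$.
Thus all degrees in the remaining graph are even.
This graph still contains the unassigned spanning tree, so its edges form a closed trail $C$ that visits every vertex.

If there is no heavy trail, let $T_1=C$.
Otherwise, choose a heavy trail, start $C$ at the first vertex of that trail, and let $T_1$ be $C$ followed by that trail.
Let $T_2,\dots,T_h$ be the other heavy trails, if any.
Let $w_1$ be the total value of $T_1$ and the light paths, and let $w_i$ be the value of $T_i$ for $i\ge2$.
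Then $\sum_iw_i=n$, and either $h=1$ or every $w_i$ exceeds $1/\epsilon$.
Round each $w_i$ up or down to an integer $n_i$ so that $\sum_in_i=n$.
In either case we have $|n_i-w_i|\le\epsilon w_i$, and hence
\[
1-\epsilon\le\frac{w_i}{n_i}\le1+2\epsilon.
\]

For $i\ge2$, cut $T_i$ into $n_i$ subtrails of equal value.
For $T_1$, list its edges in order, and insert each light path into the list at a point where $T_1$ visits an endpoint of that path.
View the list as an interval and cut it into $n_1$ parts of equal value.
Then move every cut that lies inside a light path back to the beginning of that path.
This changes the value of each part by at most $\epsilon$.
Each part now consists of a subtrail of $T_1$ with entire light paths attached, so it is connected.
We obtain $n$ pieces, all with values in $[1-2\epsilon,1+3\epsilon]$.
\end{proof}

The theorem applies to the example from the introduction.
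Let $G$ be a complete graph of odd order with three disjoint edges deleted.
As the order grows, the factor achievable for identical valuations tends to $1$, whereas $\rho(G)\ge2$ by Corollary~\ref{cor:two}.

\section{Chores}
\label{sec:chores}

We now show that for chores, the gap between graphs with and without an Euler trail is infinite.
An agent who has to do some work cannot accept that another agent's bundle is, in her eyes, free of cost.
We exploit this by giving each edge a type of agents who find it free.
No bundle can then lie inside that edge, so whoever takes most of it must either pass through a vertex or receive a second piece.

\begin{thm}
\label{thm:chore}
Let $G$ have $2j\ge4$ odd vertices, and let $\alpha\ge1$.
For every sufficiently large $n$, there is a chore instance on $G$ with $n$ agents in which every $\alpha$-EF allocation has at least $j-1$ extra pieces.
\end{thm}

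\begin{proof}
Fix an edge $e_0$ and a number $M>2\alpha j$.
There is one type of agents for each edge $e\ne e_0$.
An agent of type $e$ has cost $0$ for $e$, cost $n$ for $e_0$, and cost $M$ for each of the other edges.
Take $n$ so large that the agents can be split among the $m-1$ types with more than $2\alpha mM$ agents of each type; in particular, $n\ge mM$.
Suppose that an $\alpha$-EF allocation has $s\le j-2$ extra pieces.
\begin{itemize}
\item \textbf{Step 1: Every agent has cost at most $2\alpha$ for her own bundle.}\\
Her cost for the whole graph is at most $n+mM\le2n$, so some bundle costs her at most $2$.

\item \textbf{Step 2: No bundle is contained in an edge $e\ne e_0$.}\\
All agents have the same costs on $e_0$.
Call a bundle \emph{small} if its part of $e_0$ costs less than $1/(2\alpha)$.
Some agent $a$ receives a part of $e_0$ of cost at least $1$, so every bundle costs her at least $1/\alpha$.
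Each small bundle therefore costs her more than $1/(2\alpha)$ outside $e_0$, where her total cost is at most $mM$.
Hence there are at most $2\alpha mM$ small bundles.
It follows that some agent of type $e$ has a bundle that is not small, and thus has positive cost for her own bundle.
She must then have positive cost for every bundle, whereas a bundle contained in $e$ would cost her nothing.

\item \textbf{Step 3: For each $e\ne e_0$, some agent of type $e$ has a transit piece or more than one piece.}\\
By Step~2, every agent who holds a part of $e$ of positive length either has more than one piece, or has a single piece which is a transit piece.
At most two transit pieces meet the interior of $e$, since each of them contains an interval at one of its ends.
So at most $s+2\le j$ agents hold a part of $e$ of positive length, and one of them holds at least a $1/j$ fraction of it.
If her type were not $e$, her cost would be at least $M/j>2\alpha$, contradicting Step~1.
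\end{itemize}
The $m-1$ agents found in Step~3 have different types, so they are distinct.
However, by Lemma~\ref{lem:transit}(a), at most $(m-j)+s\le m-2$ agents have a transit piece or more than one piece.
This is a contradiction.
\end{proof}

Together with Proposition~\ref{prop:trails}, the theorem settles the problem for chores on every graph and for every target factor.
Exactly $\max\{j-1,0\}$ extra pieces are needed.
In particular, the guarantee of \citet{YuenSu24} for stars has no counterpart for chores, even on the star with three edges.

\section{Conclusion and Future Work}

We have shown that Euler trails mark the exact boundary of near envy-freeness in graphical cake cutting.
A graph with an Euler trail can be divided as fairly as an interval.
On any other graph, connected allocations can be forced to have an envy factor of nearly $\sqrt2$ or more for a cake, and an arbitrarily large factor for a chore.
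Below these thresholds, cutting the graph into trails uses the fewest possible pieces.

The main remaining task is to determine $\rho(G)$ for graphs without an Euler trail.
We do not know of a graph with $\rho(G)>2$.
Among graphs with exactly four odd vertices, the three-edge star has $\rho(G)\ge2$, but it is possible that highly connected ones attain $\sqrt2$.
For factors between $\sqrt2$ and $2$, our results place the required number of extra pieces between $\lfloor j/3\rfloor$ and $j-1$, and it would be interesting to find the exact trade-off.
Finally, we have counted pieces in total.
The optimal bound on the number of pieces \emph{per agent}, which \citet{YuenSu24} approached through the path similarity number, is a different parameter that our arguments do not determine.

\begin{thebibliography}{99}

\bibitem[Alspach(2008)]{Alspach08}
Brian Alspach.
The wonderful Walecki construction.
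\emph{Bulletin of the Institute of Combinatorics and its Applications}, 52:7--20, 2008.

\bibitem[Bei and Suksompong(2021)]{BeiSu21}
Xiaohui Bei and Warut Suksompong.
Dividing a graphical cake.
In \emph{Proceedings of the 35th AAAI Conference on Artificial Intelligence}, 2021. arXiv:1910.14129.

\bibitem[Bei et~al.(2026)]{BeiHuSu26}
Xiaohui Bei, Halvard Hummel, and Warut Suksompong.
Ordinal maximin guarantees in graphical cake cutting.
arXiv:2612.14111, 2026.

\bibitem[Bil\`o et~al.(2022)]{BiloCaFl22}
Vittorio Bil\`o, Ioannis Caragiannis, Michele Flammini, Ayumi Igarashi, Gianpiero Monaco, Dominik Peters, Cosimo Vinci, and William~S. Zwicker.
Almost envy-free allocations with connected bundles.
\emph{Games and Economic Behavior}, 131:197--221, 2022.

\bibitem[Bousquet et~al.(2026)]{BousquetCoTo26}
Nicolas Bousquet, Frank Connor, Agn\`es Totschnig, and S\'ebastien Zeitoun.
Fair division of graphs: Beyond traceability.
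arXiv:2608.29902, 2026.

\bibitem[Deligkas et~al.(2022)]{DeligkasEiGa22}
Argyrios Deligkas, Eduard Eiben, Robert Ganian, Thekla Hamm, and Sebastian Ordyniak.
The complexity of envy-free graph cutting.
In \emph{Proceedings of the 31st International Joint Conference on Artificial Intelligence}, pages 237--243, 2022.

\bibitem[Elkind et~al.(2021)]{ElkindSeSu21}
Edith Elkind, Erel Segal-Halevi, and Warut Suksompong.
Graphical cake cutting via maximin share.
In \emph{Proceedings of the 30th International Joint Conference on Artificial Intelligence}, 2021. arXiv:2105.04755.

\bibitem[Goldberg et~al.(2020)]{GoldbergHoSu20}
Paul~W. Goldberg, Alexandros Hollender, and Warut Suksompong.
Contiguous cake cutting: Hardness results and approximation algorithms.
\emph{Journal of Artificial Intelligence Research}, 69:109--141, 2020.

\bibitem[Hanke and Pires(2023)]{HankePi23}
Josef Hanke and Ana~Rita Pires.
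Connectedness in weighted consensus division of graphical cakes between two agents.
arXiv:2312.12260, 2023.

\bibitem[Igarashi and Zwicker(2024)]{IgarashiZw24}
Ayumi Igarashi and William~S. Zwicker.
Fair division of graphs and of tangled cakes.
\emph{Mathematical Programming}, 2024. arXiv:2102.08560.

\bibitem[Nash-Williams(1961)]{NashWilliams61}
C.~St.~J.~A. Nash-Williams.
Edge-disjoint spanning trees of finite graphs.
\emph{Journal of the London Mathematical Society}, 36:445--450, 1961.

\bibitem[Stromquist(1980)]{Stromquist80}
Walter Stromquist.
How to cut a cake fairly.
\emph{American Mathematical Monthly}, 87(8):640--644, 1980.

\bibitem[Su(1999)]{Su99}
Francis~Edward Su.
Rental harmony: Sperner's lemma in fair division.
\emph{American Mathematical Monthly}, 106(10):930--942, 1999.

\bibitem[Tutte(1961)]{Tutte61}
W.~T. Tutte.
On the problem of decomposing a graph into $n$ connected factors.
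\emph{Journal of the London Mathematical Society}, 36:221--230, 1961.

\bibitem[West(2001)]{West01}
Douglas~B. West.
\emph{Introduction to Graph Theory}.
Prentice Hall, second edition, 2001.

\bibitem[Yuen and Suksompong(2024)]{YuenSu24}
Sheung~Man Yuen and Warut Suksompong.
Approximate envy-freeness in graphical cake cutting.
\emph{Discrete Applied Mathematics}, 2024. arXiv:2304.11659.

\end{thebibliography}

\end{document}
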